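# Ancient curve shortening flows with mixed boundary condition: complete classification in convex domains and the sharp extinction rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all ancient curve shortening flows in a bounded convex planar domain that have one fixed endpoint and one free boundary endpoint. We assume no convexity, embeddedness, length bound or curvature bound on the curves. There is exactly one such flow through each admissible position of the free endpoint. For the flows that vanish at a finite time $\omega$, the maximal curvature is asymptotic to $\sqrt{\log\log(1/\tau)/\tau}$, where $\tau=\omega-t$. In the round ball the classification holds in every codimension.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded convex domain with smooth boundary, outward normal $\nu$ and boundary curvature $k\ge0$. Fix $o\in\overline\Omega$. If $o\in\partial\Omega$, we assume that no line segment in $\partial\Omega$ contains $o$. Thus
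$$\langle q-o,\nu(q)\rangle>0\qquad\text{for all }q\in\partial\Omega\setminus\{o\}.\tag{1}$$

A *flow* is a smooth family of immersions $\gamma(\cdot,t):[0,1]\to\overline\Omega$, with images $\Gamma_t$, such that
$$\gamma_t=\gamma_{ss},\qquad \gamma(0,t)=o,\qquad p(t):=\gamma(1,t)\in\partial\Omega,\qquad \gamma_s(1,t)=\nu(p(t)).$$
Here $s$ is arclength from $o$. Flows are identified up to reparametrization. A flow is *ancient* if its time interval is unbounded below.

### Previous results

Langford, Liu and McNamara [LLM] treated the unit disc with $o=(-d,0)$, $0<d\le1$. They proved that there is exactly one non-flat *convex* ancient flow, up to reflection and time translation, and they found its asymptotics as $t\to-\infty$. For $d<1$ it converges to the shortest segment from $o$ to the circle. For $d=1$ it contracts to $o$, and a type-II blow-up sequence converges to half a Grim Reaper. They give no rate for this singularity. To my knowledge this is the best previous result for the mixed problem.

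The known classifications for related problems also restrict the flow.

- With two free endpoints, convex ancient flows are classified in the disc by Bourni and Langford [BL], and in convex domains by Bourni, Burns and Catron [BBC].
- Bourni and Franz [BF] classify free boundary flows that converge backward sufficiently fast to a minimal hypersurface. In their setting they raise the problems of removing backward convergence and of treating slow convergence to degenerate limits.
- Without boundary, convexity has been replaced by length hypotheses [CM, GL] or by finite entropy [CSSZ].

### New results

Call $q\in\partial\Omega\setminus\{o\}$ *critical* if the segment $[o,q]$ is orthogonal to $\partial\Omega$ at $q$. Let $\mathcal I$ be the set of components of what remains of $\partial\Omega$ after removing $o$ and the critical points. The distance to $o$ is strictly monotone on each arc $I\in\mathcal I$. Write $p_-$ for the end of $I$ farther from $o$, and $p_+$ for the nearer end.

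**Theorem A (classification).** For each $q\in\partial\Omega\setminus\{o\}$ there is exactly one flow on $(-\infty,0]$ with $p(0)=q$. There is none with $p(0)=o$. If $q$ is critical, the flow is the stationary segment $[o,q]$.

Modulo time translation, the non-stationary maximal ancient flows $\{\Gamma_t\}_{t<\omega}$ correspond bijectively to the arcs $I\in\mathcal I$. The flow corresponding to $I$ has the following properties.

1. Each $\Gamma_t$ is embedded, its curvature $\kappa$ vanishes only at $o$, and $|\kappa|$ is nondecreasing in $s$. The point $p(t)$ traverses all of $I$ monotonically, from $p_-$ to $p_+$.
2. If $p_+\ne o$, then $\omega=\infty$ and $\Gamma_t\to[o,p_+]$ smoothly. If $p_+=o$, then $\omega<\infty$ and $\Gamma_t$ contracts to $o$.
3. As $t\to-\infty$, $\Gamma_t\to[o,p_-]$ smoothly. Choose coordinates with $o=0$ and $p_-=(\ell,0)$ in which $I$ leaves $p_-$ upward. Write $\Gamma_t$ as a graph $y(x,t)$, with endpoint height $Y(t)$. Then $k(p_-)\ell\ge1$, and:
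   - if $k(p_-)\ell>1$, then $e^{-\lambda^2t}y\to A\sinh(\lambda x)$ uniformly, where $A>0$ and $\lambda>0$ solves $\lambda=k(p_-)\tanh(\lambda\ell)$;
   - if $k(p_-)\ell=1$, then $y/Y\to x/\ell$ uniformly, and $Y(t)\ge c/|t|$ for some $c>0$.

No assumption is made on the critical points. They may be degenerate or infinite in number.

**Theorem B (sharp extinction).** Suppose $p_+=o$. Put $\tau=\omega-t$ and $K(t)=\max_{\Gamma_t}|\kappa|$, and let $\alpha(t)$ be the angle at $o$ between $\Gamma_t$ and $I$. As $t\to\omega$,
$$K\sim\sqrt{\frac{\log\log(1/\tau)}{\tau}},\qquad |p(t)-o|\sim2\sqrt{\tau\log\log(1/\tau)},\qquad \alpha\sim\frac{\pi}{4\log\log(1/\tau)}.$$
Moreover, up to a fixed orthogonal map, $K(t)(\Gamma_t-p(t))$ converges locally smoothly to the half Grim Reaper
$$\mathcal G=\{x=\log\cos y:\ 0\le y<\pi/2\}.$$
This convergence holds as $t\to\omega$, without passing to a sequence.

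Here $\sim$ means that the ratio tends to $1$. Theorem B applies in particular to the solution of [LLM] with $d=1$.

**Theorem C (any codimension).** Let $\Omega$ be the unit ball in $\mathbb R^n$, $n\ge2$, and let $o\in\overline\Omega$. If $o$ is the centre, every ancient flow is a stationary radius. Otherwise the planar solution of [LLM] is the only non-stationary maximal ancient flow, up to time translation and orthogonal maps fixing $o$.

The classification rests on two multi-point maximum principles (Proposition 1 and Lemma 3), in the spirit of Huisken's distance comparison [H]. The curvature rate in Theorem B is the one found by Angenent and Velázquez [AV] for cusps of locally convex closed curves. The thin triangular shape in Lemma 7 is the analogue of the bowtie of Coiculescu and Schwartz [CS] for symmetric figure-eights. These two results motivated Section 7, but they are not used in it.

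## 2. Preliminaries

Take $o=0$, except in the proof of Theorem C. Let $D=\operatorname{diam}\Omega$, $T=\gamma_s=e^{i\theta}$, $N=iT$, $\kappa=\theta_s$ and $K=\max|\kappa|$. Let $L$ be the length, and put $\Box=\partial_t-\partial_s^2$, $r=|\gamma|$ and $J=\langle\gamma,T\rangle=rr_s$. The standard evolution equations are
$$\Box\theta=0,\quad \Box\kappa=\kappa^3,\quad\Box\kappa_s=4\kappa^2\kappa_s,\quad \Box J=\kappa^2J,\quad\Box r^2=-2,\quad L'=-\int\kappa^2ds.$$
Differentiating the boundary conditions gives $\kappa=0$ at $o$ and $\kappa_s=k\kappa$ at $p$. The strong maximum principle, applied to supporting linear functions of $\Omega$, gives $\gamma((0,1),t)\subset\Omega$ after the initial time.

Suppose $J>0$ on $(0,1]$. Write $\gamma=re^{i\varphi}$ and $\psi=\theta-\varphi\in(-\frac\pi2,\frac\pi2)$, so that $\psi=0$ at $o$. Then
$$r_s=\cos\psi,\qquad \psi_s=\kappa-\frac{\sin\psi}r,\qquad\Box\psi=-\frac{\sin2\psi}{r^2},\qquad r\sin\psi=\int_0^s\kappa J\,ds.\tag{2}$$
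The third identity follows from $\Box\log\gamma=\gamma_s^2/\gamma^2$. The fourth follows from $r\sin\psi=-\langle\gamma,N\rangle$. In particular $|\sin\psi|\le Kr/2$.

Fix $x_0\in\Omega$ and let $\zeta$ be a multiple of $|x-x_0|^2$ with $\partial_\nu\zeta>k$ on $\partial\Omega$. Then $\pm\kappa e^{-\zeta}$ has no positive maximum at an endpoint. Hence $m_\pm=\max(\pm\kappa e^{-\zeta})$ satisfies $m_\pm'\le(K^2+C)m_\pm$ almost everywhere. So the condition $\kappa\ge0$ is preserved, and $m=\max(m_+,m_-)$, which is comparable to $K$, satisfies
$$m'\le C(m+m^3).\tag{3}$$

We use three known results.

**Local theory** ([S], [Li]; see also [LLM, §3]). Flows are unique forward in time. An arc that satisfies the boundary conditions and is straight near its ends is the initial curve of a smooth flow. Suppose $K\le C_0$ and $L\ge1/C_0$ on $[t_0,t_1)$. Then for $t\ge t_0+\delta$ each derivative of $\kappa$ is bounded in terms of $\delta$, $C_0$ and bounds for $k$ and its derivatives. If also $t_1<\infty$, the flow extends past $t_1$.

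These bounds are the usual local $L^p$ and Schauder estimates. With arclength from either endpoint as coordinate, $\kappa$ solves $\kappa_t=\kappa_{ss}+(\int_0^s\kappa^2)\kappa_s+\kappa^3$ with a Dirichlet or Robin condition.

**Rote's theorem** [R]. A plane arc has *increasing chords* if $|P_2-P_3|\le|P_1-P_4|$ whenever $P_1,\dots,P_4$ lie on it in this order. The length of such an arc is at most $2\pi/3$ times the distance between its ends.

**Convex ancient solutions** [BLT]. The only ancient curve shortening flows in $\mathbb R^2$ whose time slices are connected boundaries of convex regions are stationary lines, shrinking circles, Angenent ovals and Grim Reapers.

## 3. A priori control of ancient flows

**Proposition 1.** Every time slice of an ancient flow has increasing chords. In particular it is embedded, $p(t)\neq o$, and $L\le\frac{2\pi}3|p(t)|$.

*Proof.* Fix $q\in\Omega$ and let $F=\frac12|\gamma-q|^2$. Then $\Box F=-1$, $F_t(0,t)=0$, and $F_s(1,t)>0$ by convexity of $\Omega$. For $0\le v_0\le v_1\le v_2\le1$ write $F_i=F(v_i,t)$ and set
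$$Z=(F_1-F_0)_+\,(F_1-F_2)_+\,e^{F_1+t/2}.$$

Suppose the maximum of $Z$ over $t_0\le t\le t_1$ is positive and is attained at a time $t>t_0$. There $v_0<v_1<v_2$, the point $v_1$ is a local maximum of $F(\cdot,t)$, and $v_0,v_2$ are local minima. Also $v_2\ne1$, since $F_s(1,t)>0$. Therefore
$$\partial_tF_1\le-1,\qquad\partial_tF_0\ge-1,\qquad\partial_tF_2\ge-1,$$
including when $v_0=0$. This gives $\partial_t\log Z\le-\frac12$, a contradiction.

Hence $Z(\cdot,t_1)\le\max Z(\cdot,t_0)\le Ce^{t_0/2}$, with $C$ depending only on $D$. Letting $t_0\to-\infty$ gives
$$|\gamma(v_1)-q|\le\max\{|\gamma(v_0)-q|,\,|\gamma(v_2)-q|\}.$$
By continuity this holds for all $q\in\overline\Omega$. Taking $q=\gamma(v_0)$ and $q=\gamma(v_2)$ gives increasing chords. If $\gamma(v_0)=\gamma(v_2)$, then $\gamma$ is constant on $[v_0,v_2]$, so $v_0=v_2$. The length bound is Rote's theorem. ∎

**Proposition 2.** On an ancient flow, $\kappa$ and all its derivatives tend to zero uniformly as $t\to-\infty$. Moreover $J>0$ on $(0,1]$, and $\sup_{t\le t_1}|\psi|<\pi/2$ for each time $t_1$ of the flow.

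*Proof.* Put $E=\int\kappa^2ds$, $E_1=\int\kappa_s^2ds$ and $k_0=\max k>0$. The length bound gives $\int_{-\infty}^{t_1}E\,dt<\infty$. Since $\kappa$ vanishes at $o$, we have $K^2\le2\sqrt{EE_1}$ and $K^2\le LE_1$. Hence
$$E'\le-2E_1+(E+2k_0)K^2\le-E_1+(E+2k_0)^2E.$$

Thus $\big(-(E+2k_0)^{-1}\big)'\le E$. Integrating from a sequence of times tending to $-\infty$ along which $E\to0$, we find that $E\to0$ as $t\to-\infty$. The displayed inequality then shows that $E_1$ is integrable near $-\infty$, and therefore so is $m^2$. By (3), $(\log(1+m^2))'\le Cm^2$, so $m\to0$ in the same way. Since $L(t)\ge L(t_1)$ for $t\le t_1$, the local theory and interpolation give the decay of the derivatives.

Proposition 1 gives $J\ge0$, and (1) gives $J>0$ at $p$. By the strong maximum principle, $J>0$ on $(0,1]$. The last assertion follows from $|\sin\psi|\le KD/2\to0$ and compactness. ∎

## 4. Uniqueness

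**Lemma 3.** Let $\rho:(-\infty,0]\to(0,\infty)$ be locally Lipschitz. On $\{0<x\le\rho(t),\ t\le0\}$ let $w$ be a smooth solution of
$$w_t=\mathcal Lw:=aw_{xx}+bw_x,$$
where $a>0$ and $b$ are continuous. Assume:

- (i) On each bounded time interval, $w$ is bounded and $|w_x|\le C|w|$ at $x=\rho(t)$.
- (ii) There are a smooth $\eta>0$ and a constant $\mu>0$ with $\eta_t-\mathcal L\eta\ge\mu\eta$, such that $w/\eta\to0$ as $x\to0$, locally uniformly in $t$.
- (iii) There is a constant $S$ such that $|w|\le S\eta$ at every time at which $w(\cdot,t)$ takes both signs.

Then $w(\cdot,t)$ never takes both signs. If in addition $w(\rho(0),0)=0$, then $w\equiv0$.

*Proof.* Fix $t_0<t_1\le0$, and let $C$ be the constant in (i) for $[t_0,t_1]$. Choose a smooth $\xi(x)\ge1$, constant near $0$, with $\xi'/\xi>C$ on $\rho([t_0,t_1])$. Then $\mathcal L\xi\le C_1\xi$ on this time interval, for some $C_1>0$. For $x_1\le x_2$ and $0<\varepsilon<\mu/(2C_1)$, set
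$$Z=e^{\mu t/2}\Big(\frac w\eta\Big)_+(x_1,t)\ \Big(\frac{-w}{\xi}\Big)_+^{\varepsilon}(x_2,t).$$

If the supremum of $Z$ over $t_0\le t\le t_1$ is positive, it is attained, by (i) and (ii). At a maximum point $x_1<x_2$, and the choice of $\xi$ excludes $x_2=\rho(t)$. So $x_1$ and $x_2$ are interior local maxima of $w/\eta$ and $-w/\xi$ respectively. It follows that
$$\partial_t\log Z\le\tfrac\mu2-\mu+\varepsilon C_1<0.$$
The maximum is therefore attained at time $t_0$.

Suppose $w(x_1,t_1)>0>w(x_2,t_1)$ with $x_1<x_2$. Then $w(\cdot,t_0)$ takes both signs, and letting $\varepsilon\to0$ gives
$$(w/\eta)(x_1,t_1)\le Se^{-\mu(t_1-t_0)/2}.$$
This fails for very negative $t_0$. The same argument applies to $-w$, which proves the first claim.

Now suppose $w(\cdot,t_0)\not\equiv0$ for some $t_0<0$, say $w(\cdot,t_0)\ge0$. Consider the set of $t_1\in[t_0,0]$ such that $w(\cdot,t)$ is nonnegative and not identically zero for all $t\in[t_0,t_1]$. It is open by the first claim and closed by the strong maximum principle. So $w>0$ for $0<x<\rho(t)$, $t_0<t\le0$.

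Let $M$ be a Lipschitz constant for $\rho$ near $t=0$. If $w(\rho(0),0)=0$, Hopf's lemma in the region $x\le\rho(0)+Mt$ gives $w_x(\rho(0),0)<0$. This contradicts (i). ∎

By Proposition 2, an ancient flow is a polar graph $\varphi(r,t)$, $0\le r\le R(t):=|p(t)|$. Its normal velocity is $r\cos\psi\,\varphi_t=\kappa=\cos\psi\,\theta_r$. With $P=r\varphi_r=\tan\psi$, this becomes
$$r\varphi_t=\varphi_r+\frac{P_r}{1+P^2}.\tag{4}$$
By (2) and Proposition 2, the functions $P$, $\varphi_r$ and $P_r=\sec^3\psi\,(\kappa-r^{-1}\sin\psi)$ are uniformly bounded for $t\le t_1$.

**Proposition 4.** Let $\varphi_1,\varphi_2$ be continuous polar angles of two flows on $(-\infty,0]$. At each time, $\varphi_1-\varphi_2$ does not take both signs. If $p_1(0)=p_2(0)$, the flows coincide.

*Proof.* We apply Lemma 3 to $w=\varphi_1-\varphi_2$, with $\rho=\min(R_1,R_2)$. Put $a_i=(1+P_i^2)^{-1}$. Subtracting the equations (4) gives
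$$w_t=\mathcal Lw=a_1w_{rr}+\Big(\frac{1+a_1}r+b_0\Big)w_r,\qquad b_0=-a_1a_2(P_1+P_2)(P_2)_r.$$
Here $a_1\le1$ is bounded away from zero and $b_0$ is bounded, uniformly for $t\le0$.

Choose $\Lambda>0$ with $a_1\Lambda\ge|b_0|$, and set $\eta(r)=\int_r^{2D}z^{-3/2}e^{\Lambda z}dz$. Since $\eta\le Cr^{-1/2}$, on $(0,D]$ we have
$$\mathcal L\eta=\eta'\Big(\frac{1-a_1/2}{r}+a_1\Lambda+b_0\Big)\le-\tfrac12r^{-5/2}\le-\mu\eta$$
for some $\mu>0$. Since $\eta\to\infty$ as $r\to0$, (ii) holds. Since $w_r$ is uniformly bounded and $\eta\ge\eta(D)>0$, (iii) holds.

To check (i), restrict to a bounded time interval and consider a time at which, say, $\rho=R_1\le R_2$. Let $z$ be the point of the second curve at radius $\rho$. Then $|z-p_1|\le D|w|$, with $w$ evaluated at $\rho$. The second curve has its interior in $\Omega$ and meets $\partial\Omega$ transversally at $p_2$. By compactness,
$$c(R_2-\rho)\le\operatorname{dist}(z,\partial\Omega)\le D|w|.$$
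So the arc from $z$ to $p_2$ has length $O(|w|)$, and $|p_1-p_2|=O(|w|)$. Consequently
$$T_2(z)-T_1(p_1)=\big(T_2(z)-T_2(p_2)\big)+\big(\nu(p_2)-\nu(p_1)\big)=O(|w|).$$
Thus $\psi_1-\psi_2=O(|w|)$ at radius $\rho$, and $|w_r|\le C|w|$ there.

Lemma 3 gives the first claim. If $p_1(0)=p_2(0)$, choose the angles so that $w(\rho(0),0)=0$. Then $w\equiv0$. Since no interior point of either curve lies on $\partial\Omega$, also $R_1\equiv R_2$. ∎

### Convexity and monotonicity

Apply Proposition 4 to an ancient flow and its small time translates. It follows that $\varphi_t(\cdot,t)$, and hence $\kappa(\cdot,t)$, never takes both signs.

If $\kappa(\cdot,t)\equiv0$ at one time, then $p(t)$ is critical, and the flow is stationary by Proposition 4 and forward uniqueness. Otherwise, the strong maximum principle and Hopf's lemma show that $\kappa$ has one strict sign on $(0,1]$ at all times. After reflecting $\Omega$, assume $\kappa>0$.

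Then $\psi>0$ at $p$, by (2). So $p(t)$ is never critical, it moves counterclockwise, and $|p|'=-\kappa\sin\psi<0$. It therefore stays in a single arc $I\in\mathcal I$. As $t\to-\infty$ it converges to a point that is critical, because $\psi\to0$. This point must be $p_-$. By Proposition 2, $\Gamma_t\to[o,p_-]$ smoothly.

Next we show that $\kappa_s\ge0$ (compare [BL]). This holds at both endpoints. For all sufficiently negative times, $4\kappa^2\le1/(2D^2)$. At such times
$$Ce^{-(t-t_0)/(2D^2)}(2D^2-r^2)$$
is a supersolution of the equation for $\kappa_s$. It dominates $-\kappa_s$ at time $t_0$, with $C$ independent of $t_0$. Letting $t_0\to-\infty$ gives $\kappa_s\ge0$ for very negative times. The maximum principle extends this to all times.

## 5. Existence and forward behaviour

**Lemma 5.** Let $r_0>0$ and $0<\psi_0<\pi/2$. Consider a flow on $[t_0,t_1)$ along which $|p|\ge r_0$ and the angle between $p$ and $\nu(p)$ is at most $\psi_0$. Suppose that at time $t_0$ we have $J>0$ on $(0,1]$, $0\le\kappa\le MJ$ and $\psi\le\psi_0$. Then $K\le C(\Omega,r_0,\psi_0,M)$.

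*Proof.* The inequalities $\kappa\ge0$ and $J>0$ are preserved. By (2), $\psi\ge0$ and $\Box\psi\le0$, so $\psi\le\psi_0$.

We use a localized quotient of Ecker–Huisken type [EH]. Choose $\beta>1$ and $\varepsilon>0$ with $\beta\psi_0+2\varepsilon\le\pi/2$, and put $g=\sin(\beta\psi+\varepsilon)$. Let $\chi(r)\in[0,1]$ be smooth, equal to $0$ for $r\le r_0/4$ and to $1$ for $r\ge r_0/2$. Where $\chi>0$, (2) gives
$$\psi_s=\kappa+O(1),\qquad \frac{\Box g}{g}=\beta^2\psi_s^2+O(1),\qquad \frac{g_s}g=O(1+\kappa).$$
Also $\chi_s$ and $\Box\chi$ are bounded.

Consider a positive maximum of $Q=\chi\kappa/g$ over $[t_0,t']$, attained after time $t_0$. If it is at an interior point, then $\kappa_s/\kappa=g_s/g-\chi_s/\chi$, and so
$$0\le\Box\log Q\le-(\beta^2-1)\kappa^2+\frac{C(1+\kappa)}\chi+\frac C{\chi^2}.$$
This bounds $\chi\kappa$. If it is at $p$, then
$$0\le(\log Q)_s=k-\beta\cot(\beta\psi+\varepsilon)\Big(\kappa-\frac{\sin\psi}r\Big).$$
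This bounds $\kappa$, because the cotangent is at least $\tan\varepsilon$.

Hence $Q$ is bounded, and so is $\kappa$ at $p$. Since $J\ge r_0\cos\psi_0$ at $p$, we have $\kappa\le CJ$ on the parabolic boundary. Both $\kappa$ and $J$ solve $\Box w=\kappa^2w$, so $\kappa\le CJ\le CD$ everywhere. ∎

### Existence

Let $q\in I\in\mathcal I$. After a reflection, $I$ leaves $p_-$ counterclockwise. Take points $q_j\to p_-$ in $I$, and let $\psi_j>0$ be the angle from $q_j$ to $\nu(q_j)$. Then $\psi_j\to0$.

Fix a smooth concave function $\xi$ on $[0,1]$ that equals $x$ near $0$ and $1-x$ near $1$. In rotated coordinates with $q_j$ on the positive $x$-axis, consider the arc
$$y=-|q_j|\tan\psi_j\;\xi(x/|q_j|),\qquad0\le x\le|q_j|.$$
It satisfies the boundary conditions, is straight near its ends, and has $\kappa\ge0$. These arcs converge smoothly to $[o,p_-]$. That segment has its interior in $\Omega$ and is transversal to $\partial\Omega$ wherever it meets it. So for large $j$ the arcs lie in $\overline\Omega$ and satisfy the initial hypotheses of Lemma 5 uniformly.

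Run the flow from the $j$-th arc, starting at time $0$. Its endpoint moves monotonically toward $q$. By (1), Lemma 5 and the local theory, the flow exists until the time $t_j\le\infty$ at which the endpoint reaches $q$, with curvature bounded independently of $j$.

We have $t_j<\infty$. Otherwise $\int\kappa^2ds\to0$ along a sequence of times, and then $\psi\to0$ at the endpoint by (2). This is impossible on the compact subarc of $I$ from $q_j$ to $q$.

We also have $t_j\to\infty$. Indeed, by (3) the speed of the $j$-th flow tends to zero uniformly on bounded time intervals.

Translate $t_j$ to time $0$. By the local theory, a subsequence converges smoothly to a flow on $(-\infty,0]$ with $p(0)=q$. Together with Propositions 1 and 4, this proves the first paragraph of Theorem A.

Now take a maximal ancient flow with endpoint in $I$, and let $q\in I$ lie beyond $p(t_0)$. The endpoint of the ancient flow ending at $q$ passes through $p(t_0)$. By Proposition 4 and forward uniqueness, that flow is a time translate of an initial part of the given one. So $p(t)$ traverses all of $I$, and $I$ determines the flow up to time translation. This proves the bijection and part 1.

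### Forward behaviour

If $p_+\ne o$, Lemma 5 applies up to time $\omega$, and $L\ge|p_+|$. Hence $\omega=\infty$ and all derivatives of $\kappa$ are bounded. Since $\int^\infty\!\int\kappa^2\,ds\,dt<\infty$, the curvature tends to zero smoothly. So $\Gamma_t\to[o,p_+]$.

If $p_+=o$, then $L\to0$ by Proposition 1. Also $\psi(1,t)\to\pi/2$, so (2) gives $\int\kappa\,ds\ge\psi(1,t)\ge1$ at late times. Then $(L^2)'=-2L\int\kappa^2ds\le-2$, so $\omega<\infty$. This proves part 2.

## 6. Backward asymptotics and the ball

### Proof of Theorem A, part 3

Write $k_-=k(p_-)$. Along $\partial\Omega$, the function $|x|^2/2$ has a critical point and a one-sided maximum at $p_-$. Its second derivative there is $1-k_-\ell$, so $k_-\ell\ge1$.

For very negative $t$ write $p=(X,Y)$, where $Y>0$ is increasing. Since $\theta_t=\kappa_s\ge0$, $\theta_s\ge0$, and $\theta\to0$ as $t\to-\infty$, we have
$$0\le\theta\le\theta(p)=k_-Y+O(Y^2),\qquad X=\ell+O(Y^2),\qquad X'=O(Y).$$
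The graph satisfies $y_t=\theta_x$ and $\theta=y_x+O(Y^3)$.

Let $S_1,S_2,\dots$ be the eigenfunctions of the problem
$$S''=\Lambda S,\qquad S(0)=0,\qquad S'(\ell)=k_-S(\ell).$$
If $k_-\ell>1$, then $S_1=\sinh\lambda x$ and $\Lambda_1=\lambda^2$. If $k_-\ell=1$, then $S_1=x$ and $\Lambda_1=0$. The other eigenfunctions have interior zeros, so $\Lambda_n<0$ for $n\ge2$.

Put $M_n=\int_0^XyS_n\,dx$. Two integrations by parts give
$$M_n'=\theta(p)S_n(X)-YS_n'(X)+\Lambda_nM_n+O(Y^2)=\Lambda_nM_n+O(Y^2),\tag{5}$$
with constants depending on $n$. For $n\ge2$, integrating from $-\infty$ gives $M_n=O(Y^2)$, because $Y$ is increasing.

Since $0\le y_x\le CY$, the quantity $M_1$ is comparable to $Y$, and the functions $y/M_1$ are uniformly Lipschitz. Any subsequential limit is orthogonal to every $S_n$ with $n\geq 2$, and has inner product $1$ with $S_1$. Hence $y/M_1\to S_1/\|S_1\|_{L^2}^2$ uniformly.

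If $\Lambda_1>0$, then (5) gives $(\log M_1)'=\lambda^2+O(M_1)$. So $M_1$ decays exponentially as $t\to-\infty$, the error term is integrable, and $e^{-\lambda^2t}M_1$ has a positive limit. If $\Lambda_1=0$, then $(1/M_1)'$ is bounded, so $M_1\ge c/|t|$. This completes the proof of Theorem A. ∎

### Proof of Theorem C

Put the origin at the centre of the ball. Fix a time $t_1$ and a vector $e$ orthogonal to $o$ and $p(t_1)$. The function $w=\langle\gamma,e\rangle$ is bounded and satisfies $\Box w=0$. It vanishes at $o$, and $w_s=w$ at $p$. The function $\eta=2-|\gamma|^2\in[1,2]$ satisfies $\Box\eta=2\ge\eta$.

Lemma 3, applied on the parameter interval with $\rho\equiv1$, gives $w\equiv0$ for $t\le t_1$. So up to time $t_1$ the flow lies in $\operatorname{span}\{o,p(t_1)\}$. As $t_1$ is arbitrary, the whole flow lies in a plane through the centre, and Theorem A applies.

If $o$ is the centre, every boundary point is critical. Otherwise $\mathcal I$ consists of two semicircles, which are exchanged by a reflection fixing $o$. ∎

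## 7. Proof of Theorem B

Choose coordinates in which $\Omega\subset\{y>0\}$ and $\partial\Omega$ is given near $o=0$ by $y=f(x)=O(x^2)$. After a reflection, $p(t)=(X,f(X))$ at late times, with $X\searrow0$.

In these coordinates $\kappa\le0$ and $\kappa_s\le0$. So $\theta$ is decreasing and concave in $s$, and $K$ is attained at $p$. The angle $\theta$ runs from $\alpha$ at $o$ to $-\frac\pi2+\arctan f'(X)$ at $p$. Hopf's lemma applied to the height $y$ gives $0<\alpha<\pi$. Also $\alpha'=\kappa_s(0,t)\le0$. Finally $K\to\infty$, because $KL\ge1$ at late times and $L\to0$.

### Step 1. Blow-up along controlled sequences

Call a sequence $t_j\to\omega$ *controlled* if $\sup_{t\le t_j}K(t)\le CK(t_j)$ for some $C$. Call $t$ a *record time* if $K(t)=\sup_{t'\le t}K(t')$. There are record times arbitrarily close to $\omega$, and any sequence of them tending to $\omega$ is controlled.

**Lemma 6.** Along a controlled sequence, $KL\to\infty$ and $K(\Gamma_t-p)\to\mathcal G$ locally smoothly. Moreover $\alpha(t)\to0$ as $t\to\omega$.

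*Proof.* Rescale parabolically by $K(t_j)$ about $(p(t_j),t_j)$. By the local theory, a subsequence converges to a solution on $(-\infty,0]$ in $\{y\ge0\}$. The limit meets the $x$-axis orthogonally, and $|\kappa|=1$ at that endpoint at time $0$.

Suppose $KL$ were bounded along this subsequence. Then the limit would be compact, with a fixed second endpoint. Since $\alpha(t)$ converges, the tangent at that endpoint would be constant in time, so $\kappa_s=\theta_t=0$ there. This contradicts Hopf's lemma for $\kappa$. Hence $KL\to\infty$.

On each limit curve, $\theta$ increases from $-\pi/2$ as we move away from the endpoint, and it stays below a constant less than $\pi$. If $\theta$ became positive, the infinitely long curve would leave $\{y\ge0\}$. So $-\pi/2\le\theta\le0$. Reflection in the $x$-axis now gives a noncompact, non-flat, convex ancient solution. By [BLT] it is a Grim Reaper. The symmetry and the normalization identify the time-zero limit as $\mathcal G$.

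Along a controlled sequence we therefore have $\theta\ge-o(1)$ outside a final arc of length $o(L)$. Suppose $\alpha\ge\alpha_*>0$ at all late times. Concavity gives $\theta\ge\alpha_*/2$ for $s\le\alpha_*L/(3\pi)$, and $\theta$ is bounded away from $\pi$. So $\int\sin\theta\,ds\ge cL-o(L)$. But this integral equals $f(X)=O(L^2)$, a contradiction. ∎

From now on $t$ is close to $\omega$. Then $\Gamma_t$ is the graph of a concave function $u\ge0$ on $[0,X]$, and in these coordinates
$$u_t=\theta_x=\cos^2\theta\,u_{xx},\qquad\theta_t=\cos^2\theta\,\theta_{xx},\qquad\theta_x(0,t)=0.\tag{6}$$
We extend $\theta$ evenly in $x$.

The area $\mathcal A=\int_0^X(u-f)\,dx$ tends to zero, and $\mathcal A'=\theta(p)-\alpha\to-\pi/2$. Also $\mathcal A\le\frac12X^2\tan\alpha$. Hence
$$\mathcal A\sim\frac{\pi\tau}2,\qquad \frac{X^2}\tau\to\infty.\tag{7}$$

### Step 2. The curve is asymptotically a thin triangle

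Let $H(t)=\max u(\cdot,t)$. This is nonincreasing in $t$.

**Lemma 7.** For each $\varepsilon\in(0,\frac12)$ and all $t$ close enough to $\omega$,
$$(1-\varepsilon)\alpha\le\theta\le\alpha\qquad\text{on }[0,(1-\varepsilon)X].\tag{8}$$
Moreover $X=o(\alpha)$, $\alpha X^2\sim\pi\tau$ and $H\sim\alpha X$.

*Proof.* Concavity and $0\le u\le x\tan\alpha$ give
$$\tan\theta\ge-\frac{x\tan\alpha}{X-x}.\tag{9}$$
So $|\theta|\le\alpha$ on $[0,X/2]$, and there $x\le s\le x/\cos\alpha$. Since $\theta$ is concave in $s$, it follows that
$$\theta\ge\alpha(1-5x/X)\qquad\text{on }[0,X/2].\tag{10}$$

Choose $\delta>0$ with $(8e/\varepsilon)e^{-\varepsilon/(2\sqrt\delta)}\le\varepsilon/2$. Given $t_1$, let $t_0=t_1-\delta X(t_1)^2$. Subscripts $0$ and $1$ will denote values at these two times. As $t_1\to\omega$ we have $t_0\to\omega$, and (7) gives
$$X_0^2/X_1^2\ge\delta X_0^2/\tau_0\to\infty.$$

By (10), $\theta(\cdot,t_0)\ge(1-\varepsilon/2)\alpha_0$ on $[0,X_1]$ once $t_1$ is close to $\omega$. By (9), $\theta\ge-3\alpha_0/\varepsilon$ at $x_*=(1-\varepsilon/2)X_1$ throughout $[t_0,t_1]$. Put $\mu=1/(\sqrt\delta X_1)$. The function
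$$\alpha_0\Big(1-\frac\varepsilon2-\frac4\varepsilon\,e^{\mu^2(t-t_0)}\frac{\cosh\mu x}{\cosh\mu x_*}\Big)$$
is a subsolution of $w_t=aw_{xx}$ for any coefficient $0<a\le1$. It lies below $\theta$ on the parabolic boundary of $[-x_*,x_*]\times[t_0,t_1]$. By comparison and the choice of $\delta$,
$$\theta(x,t_1)\ge(1-\varepsilon)\alpha_0\ge(1-\varepsilon)\alpha_1\qquad\text{for }0\le x\le(1-\varepsilon)X_1.$$
This proves (8).

Taking $x=0$ gives $\alpha_1\ge\alpha_0/2$. Since $X_0/X_1\to\infty$, we get $X_1/\alpha_1\le\frac12X_0/\alpha_0$ for all late $t_1$. So $X/\alpha$ cannot reach a new maximum at a late time, and it is bounded. Its upper limit is then at most half of itself, so $X=o(\alpha)$.

Hence $f=o(\alpha X)$ on $[0,X]$. Since $\varepsilon$ is arbitrary, (8) gives $H\sim\alpha X$ and $\mathcal A\sim\alpha X^2/2$. Now apply (7). ∎

### Step 3. The decay of the angle

Put $\sigma=\log(1/\tau)$ and $z=x/\sqrt\tau$. Equation (6) becomes
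$$\theta_\sigma=\mathcal M\theta:=a\theta_{zz}-\tfrac z2\theta_z,\qquad a=\cos^2\theta,$$
on $|z|\le X/\sqrt\tau$. By Lemma 7, $X/\sqrt\tau\sim\sqrt{\pi/\alpha}$. For $G(z)=e^{cz^2}$ we have
$$\mathcal MG=\big(2ca+c(4ca-1)z^2\big)G.\tag{11}$$
We claim that $\alpha\log\sigma\to\pi/4$. Fix a small $\varepsilon>0$, and write $\alpha_i=\alpha(\sigma_i)$.

*Lower bound.* Take $c=(1-\varepsilon)/4$. Since $a\le1$, (11) gives $\mathcal MG\le C_\varepsilon$.

Given a large $\sigma_2$, choose $\sigma_1<\sigma_2$ with $\alpha_2=(1-2\varepsilon)\alpha_1$. Then $\sigma_1\to\infty$ as $\sigma_2\to\infty$. Put $R=(1-2\varepsilon)\sqrt{\pi/\alpha_1}$. Since $\alpha$ is nonincreasing, $R\le(1-\varepsilon)X/\sqrt\tau$ for all $\sigma\ge\sigma_1$. By (8), the subsolution
$$\alpha_1\Big(1-\varepsilon-\frac{G(z)+C_\varepsilon(\sigma-\sigma_1)}{G(R)}\Big)$$
lies below $\theta$ on the parabolic boundary of $[-R,R]\times[\sigma_1,\sigma_2]$.

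Comparing at $(0,\sigma_2)$ gives $1+C_\varepsilon(\sigma_2-\sigma_1)\ge\varepsilon e^{cR^2}$. Therefore
$$\log\sigma_2\ge\frac{\pi(1-\varepsilon)(1-2\varepsilon)^3}{4\alpha_2}-C'_\varepsilon.$$

*Upper bound.* Take $c=1/(4(1-\varepsilon))$. Fix $\sigma_1$ so large that $\cos^2\alpha\ge1-\varepsilon$ and $X/\sqrt\tau\le(1+\varepsilon)\sqrt{\pi/\alpha}$ for $\sigma\ge\sigma_1$. Where $\theta\ge0$ we have $4ca\ge1$, so $\mathcal MG\ge\frac12$ there.

For $\sigma_2>\sigma_1$ put $R=(1+\varepsilon)\sqrt{\pi/\alpha_2}$. During $[\sigma_1,\sigma_2]$ the domain of $\theta$ lies in $[-R,R]$. On that domain the function
$$\alpha_1\Big(2-\frac{G(z)}{G(R)}\Big)\exp\Big(-\frac{\sigma-\sigma_1}{4G(R)}\Big)$$
is positive, and it is a supersolution wherever $\theta\ge0$. It dominates $\theta$ at time $\sigma_1$, and also on the lateral boundary, where $\theta<0$. Since $\theta$ could exceed it only at points where $\theta>0$, the maximum principle shows that it dominates $\theta$ throughout.

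Comparing at $(0,\sigma_2)$ gives $\sigma_2-\sigma_1\le4G(R)\log(2\alpha_1/\alpha_2)$. Therefore, as $\sigma_2\to\infty$,
$$\log\sigma_2\le\Big(\frac{\pi(1+\varepsilon)^2}{4(1-\varepsilon)}+o(1)\Big)\frac1{\alpha_2}.$$

Letting $\varepsilon\to0$ proves the claim. With Lemma 7 we obtain
$$\alpha\sim\frac\pi{4\log\log(1/\tau)},\qquad|p|\sim X\sim2\sqrt{\tau\log\log(1/\tau)},\qquad H\sim\frac{\pi\tau}X.\tag{12}$$

### Step 4. The tip

It remains to show that every sequence $t_j\to\omega$ is controlled and that $KH\to\pi/2$. Since $|\theta_s|\le K$,
$$H\ge\int_{\{\theta<0\}}|\sin\theta|\,ds\ge\frac{1-o(1)}K.\tag{13}$$
The endpoint moves with speed $K$, so $-X'\sim K$.

Fix $\varepsilon\in(0,\frac1{10})$ and a late time $t_1$. Put $t_0=t_1-\tau_1$ and $\mu=1/(2H_1)$. By (12),
$$X_0\sim\sqrt2X_1,\qquad H_0\sim\sqrt2H_1,\qquad\mu\tau_1\sim \frac{X_1}{2\pi}.$$
So (13) gives $-X'\ge\mu$ on $[t_0,t_1]$. Hence $u$ is defined on the region
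$$(1-\varepsilon)X_1\le x\le X_1+\mu(t_1-t),\qquad t_0\le t\le t_1.$$
On this region consider
$$W=(1-2\varepsilon)H_1\big(1-e^{\mu(x-X_1)-\mu^2(t_1-t)}\big).$$
Since $W_t=W_{xx}<0$, it is a subsolution of $w_t=\cos^2\theta\,w_{xx}$.

On the right side of the region, $W=0\le u$. On the left side $x\le(1-\varepsilon)X(t)$, and on the bottom $x\le0.9X_0$. So on both of these, Lemma 7 gives
$$u\ge(1-o(1))\alpha_1x\ge(1-2\varepsilon)H_1\ge W.$$
Hence $u\ge W$ on the whole region.

Put $U(d)=u(X-d,t)-f(X)$, and recall that $f(X)=o(H)$. At every late time we have shown that
$$(1-2\varepsilon)H\big(1-e^{-d/(2H)}\big)-o(H)\le U(d)\le H\qquad(0\le d\le\varepsilon X).\tag{14}$$
Since $H=o(X)$, we may take $d=H$, which gives $U(H)\ge H/4$. As $U$ is concave and $U(0)=0$, it follows that $U(d)\ge d/4$ for $0\le d\le H$.

Along a controlled sequence, Lemma 6 gives
$$K\,U(d/K)\to\arccos e^{-d}<\pi/2\qquad\text{for each }d>0.\tag{15}$$
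If $KH\ge8$ along a sequence of record times tending to $\omega$, then $KU(8/K)\ge2$, contradicting (15). So $KH<8$ at all late record times.

For an arbitrary late time $t$, choose a record time $t^*\le t$ with $K(t^*)=\sup_{t'\le t}K(t')$. Then $t^*\to\omega$ as $t\to\omega$. By the monotonicity of $H$ and (13),
$$\sup_{t'\le t}K(t')\le\frac8{H(t^*)}\le\frac8{H(t)}\le9K(t).$$
Thus every sequence $t_j\to\omega$ is controlled, and Lemma 6 gives $K(\Gamma_t-p)\to\mathcal G$ as $t\to\omega$.

Finally, let $h\in[1,8]$ be any subsequential limit of $KH$. By (14) and (15),
$$(1-2\varepsilon)h\big(1-e^{-d/(2h)}\big)\le\arccos e^{-d}\le h\qquad\text{for all }d>0.$$
Letting $d\to\infty$ and $\varepsilon\to0$ gives $h=\pi/2$. By (12),
$$K\sim\frac{\pi}{2H}\sim\frac X{2\tau}\sim\sqrt{\frac{\log\log(1/\tau)}\tau}.$$
This completes the proof of Theorem B. ∎
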